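\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbf R}
\newcommand{\nn}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Sc}{h_{\textnormal c}}
\newcommand{\Sr}{h_{\textnormal r}}
\newcommand{\oc}{\overline c}
\newcommand{\uc}{\underline c}
\newcommand{\Exp}[1]{\mathrm e^{#1}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

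\begin{document}

\title{Large deviations of the Ziv--Merhav estimator:\\ freezing, optimal classification and anomalous speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large deviations of the Ziv--Merhav cross-entropy estimator for a class of decoupled measures that contains all irreducible finite-state hidden-Markov measures. For almost every database, the estimator satisfies a full large deviation principle. Its cumulant-generating function is the cross-entropic pressure down to the parameter $-1$, where a freezing transition exchanges the roles of the two sources. Under a joint decoupling condition, the Ziv--Merhav classifier has, for almost all training sequences, the error exponents of the likelihood-ratio test. If instead the database is random, errors are far more likely. Their probability is a stretched exponential with an explicit exponent for distinct sources. For identical $\psi$-mixing sources, overestimation has speed $N/\ln N$ and a rate that depends only on the entropy.
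\end{abstract}

\section{Introduction}

Let $\P$ and $\Q$ be the laws of two stationary sources over a finite alphabet $\cA$. Ziv and Merhav~\cite{ZM93} discovered that the specific cross entropy
\[
 \Sc(\Q|\P)\coloneqq\lim_{n\to\infty}-\frac1n\sum_{a\in\cA^n}\Q[a]\ln\P[a]
\]
can be read off from one sample $x$ of $\P$, the \emph{database}, and one sample $y$ of $\Q$, the \emph{text}. One cuts $y_1^N$ from left to right into the longest words that occur in $x_1^N$, counts the number $c_N$ of these words, and forms
\[
 Z_N\coloneqq\frac{c_N\ln N}{N}.
\]
They proved that $Z_N\to\Sc(\Q|\P)$ almost surely for Markov sources, and they proposed to classify a text by comparing its counts against several databases. When $\P=\Q$, the same count governs the length of the fixed-database Lempel--Ziv code~\cite{WZ91}.

Barnfield, Grondin, Pozzoli and Raqu\'epas extended this theorem to a class of decoupled measures~\cite{BGPR25}. In~\cite{BGPR26}, they related a modified estimator to the \emph{cross-entropic pressure}
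\begin{equation}\label{eq:q}
 q(\alpha)\coloneqq\limsup_{n\to\infty}\frac1n\ln\sum_{a\in\supp\P_n}\P[a]^{-\alpha}\,\Q[a],
\end{equation}
which is the rescaled cumulant-generating function of the negative log-likelihood. They showed that the limit points of the estimator lie in the subdifferential of $q$ at the origin, and obtained consistency for hidden-Markov pairs; see also~\cite{Gro26}. These results are laws of large numbers. They leave open how unlikely an error is, whether $q$ describes the fluctuations of the estimator itself, and how much the classifier loses by not knowing the sources.

Such questions have been answered for some neighbouring quantities. Cuneo and Raqu\'epas proved large deviation principles for a single waiting time or return time~\cite{CR23}. Merhav studied the overflow exponent of universal codes~\cite{Mer91}, and Ziv and Gutman studied the exponents of other tests with training data~\cite{Ziv88,Gut89}. We know of no exact error exponent for $Z_N$, even for Bernoulli sources. The difficulty is that about $N/\ln N$ matches are made against one and the same database, whose accidental content an atypical text can exploit.

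We answer the three questions for both the original and the modified estimator.
\begin{itemize}
\item For almost every database, $Z_N$ satisfies a full large deviation principle at speed $N$ (Theorem~\ref{thm:ldp}). Its rescaled cumulant-generating function is $q(\alpha)$ for $\alpha\geq-1$. For $\alpha<-1$ it is $-\alpha\,\tilde q(1/\alpha)$, where $\tilde q$ is the pressure with $\P$ and $\Q$ exchanged. Consequently, the lower-tail rate functions of the two ordered pairs are inverse to each other.
\item For almost all training sequences, the Ziv--Merhav classifier attains the optimal error exponents of the problem with known sources, provided that these are jointly decoupled (Theorem~\ref{thm:test}).
\item For almost every text, the probability that the database pushes $Z_N$ past a wrong value $s$ is $\exp(-N^{\gamma(s)+o(1)})$, with $\gamma$ an explicit function of the entropy and the cross entropy (Theorem~\ref{thm:text}). For identical $\psi$-mixing sources, the upper tail has speed $N/\ln N$ and an explicit rate (Theorem~\ref{thm:diag}).
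\end{itemize}

Section~\ref{sec:setting} contains the hypotheses and the statements. The large deviation principle is proved in Section~\ref{sec:ldp}, the result on classification in Section~\ref{sec:test}, and the results for a random database in Section~\ref{sec:text}. In Section~\ref{sec:ex}, we check the hypotheses for hidden-Markov measures, quantum instruments and Gibbs measures. Two consequences of decoupling are proved in the appendix.

\section{Setting and main results}
\label{sec:setting}

All measures on $\cA^\nn$ called $\P$, $\Q$ or $\mu$ are probability measures invariant under the left shift $T$. We write $|a|$ for the length of a word $a$, $[a]$ for its cylinder, and $\supp\P_n$ for the set of $a\in\cA^n$ with $\P[a]>0$. For $F\subseteq\cA^n$, we put $\P(F)\coloneqq\sum_{a\in F}\P[a]$. The specific entropy is $h(\Q)$, and the specific relative entropy is $\Sr(\Q|\P)\coloneqq\Sc(\Q|\P)-h(\Q)$.

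\begin{definition}
Let $D_N=D_N(x)$ be the set of subwords of $x_1^N$, including the empty word. A word is \emph{present} if it belongs to $D_N$, and \emph{absent} otherwise. A word $w$ can be parsed in two ways.
\begin{itemize}
\item The \emph{ZM parsing}~\cite{ZM93} repeatedly removes the longest present prefix, or one letter if that prefix is empty. It has $\oc_N(w)$ phrases.
\item The \emph{mZM parsing}~\cite{BGPR26} repeatedly removes the shortest absent prefix, or all that remains if there is none. It has $\uc_N(w)$ phrases.
\end{itemize}
The symbol $c_N$ stands for either count, and $Z_N(y,x)\coloneqq N^{-1}c_N(y_1^N)\ln N$.
\end{definition}

Our results hold for both choices. The estimator of~\cite{BGPR26} has $N-c_N$ in the denominator. It is at most $s$ exactly when $Z_N\leq s/(1+s/\ln N)$, so it has the same large deviations as $Z_N$.

In the following conditions, $(k_n)$ is a nonnegative $o(n)$-sequence and $\tau\geq0$ is an integer. The inequalities are required for all $n\in\nn$, all $a\in\cA^n$ and all nonempty words $b$.
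\begin{description}
\item[UD] (upper decoupling) For every $\xi\in\cA^\tau$, we have $\P[a\xi b]\leq\Exp{k_n}\P[a]\P[b]$.
\item[SLD] (selective lower decoupling) For some word $\xi$ with $|\xi|\leq\tau$, we have $\P[a\xi b]\geq\Exp{-k_n}\P[a]\P[b]$.
\item[OD] (overlap decoupling) For every letter $\xi$, we have $\P[a\xi b]\leq\Exp{k_n}\P[a\xi]\P[\xi b]$.
\end{description}
The first two are those of~\cite{CJPS19,BGPR26}. Following~\cite{CR23}, two measures satisfy \emph{joint} SLD if one word $\xi=\xi(a,b)$ works for both. Condition OD is stronger than UD. Indeed, after a constant is added to $k_n$, it gives
\begin{equation}\label{eq:ud0}
 \P[ab]\leq\Exp{k_{|a|}}\P[a]\P[b],
\end{equation}
and hence UD for every $\tau$. We may and do use the same $\tau$ and the same nondecreasing sequence $(k_n)$ in all conditions. We set
\[
 k'_n\coloneqq k_n+\ln(\tau+1)+\tau\ln\#\cA .
\]

Let $\tilde q$ be defined by~\eqref{eq:q} with $\P$ and $\Q$ exchanged, and let
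\begin{equation}\label{eq:Phi}
 \Phi(\alpha)\coloneqq\begin{cases}q(\alpha)&\text{if }\alpha\geq-1,\\ -\alpha\,\tilde q(1/\alpha)&\text{if }\alpha<-1,\end{cases}
 \qquad\qquad I(s)\coloneqq\sup_{\alpha\in\rr}\,(\alpha s-\Phi(\alpha)).
\end{equation}
We write $I_-$ and $I_+$ for the same supremum over $\alpha\leq0$ and over $\alpha\geq0$. Finally, let $\alpha_*\coloneqq\sup\{\alpha:q(\alpha)<\infty\}\in[0,\infty]$.

\begin{theorem}\label{thm:ldp}
Suppose that $\P$ satisfies OD and SLD, that $\Q$ satisfies UD and SLD, and that $\Sc(\Q|\P)<\infty$. Then the following hold for $\P$-almost every $x$.
\begin{enumerate}
\item[i.] For every real $\alpha\neq\alpha_*$,
\[
 \lim_{N\to\infty}\frac1N\ln\int\Exp{\alpha NZ_N(y,x)}\dd\Q(y)=\Phi(\alpha).
\]
\item[ii.] For every open $O\subseteq\rr$ and every closed $C\subseteq\rr$,
\begin{align*}
 \liminf_{N\to\infty}\frac1N\ln\Q\{y:Z_N(y,x)\in O\}&\geq-\inf_OI,\\
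 \limsup_{N\to\infty}\frac1N\ln\Q\{y:Z_N(y,x)\in C\}&\leq-\inf_CI .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem assumes no ergodicity, no joint decoupling and no differentiability of $q$. We will see that $\Phi\geq q$, so the zero set of $I$ is the subdifferential of $q$ at the origin. Thus the interval of~\cite[Theorem~2.6]{BGPR26} is exactly the set of values that cannot be excluded at exponential scale.
\end{remark}

\begin{corollary}\label{cor:recip}
Suppose that the hypotheses of Theorem~\ref{thm:ldp} hold, and that they also hold with $\P$ and $\Q$ exchanged. Let $\tilde I_-$ be the lower-tail rate function of the exchanged pair. Then, for all $r,s\geq0$,
\[
 I_-(s)\leq r\iff\tilde I_-(r)\leq s .
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:Phi}, $\Phi(-\beta)=\beta\tilde\Phi(-1/\beta)$ for all $\beta>0$. The inequality $I_-(s)\leq r$ says that $-\Phi(-\beta)\leq\beta s+r$ for all $\beta>0$. Divide by $\beta$.
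\end{proof}

We turn to classification. A text comes from one of two unknown sources $\P_1$ and $\P_2$, from which we hold training sequences $x^{(1)}$ and $x^{(2)}$. Given $\theta\in\rr$, the \emph{ZM test} decides for $\P_2$ exactly when
\[
 Z_N(y,x^{(1)})-Z_N(y,x^{(2)})\geq\theta .
\]
The \emph{risk} of a test is $\P_1\{\text{decide }2\}+\Exp{-N\theta}\,\P_2\{\text{decide }1\}$. Let $R_N$ be the risk of the ZM test for the given training sequences. Let $R_N^*$ be the least risk of any test based on $y_1^N$. It is attained by the likelihood-ratio test, which requires knowledge of the sources. Put
\[
 E(\theta)\coloneqq\sup_{0<t<1}\Big(t\theta-\limsup_{n\to\infty}\frac1n\ln\sum_{a\in\cA^n}\P_1[a]^{1-t}\P_2[a]^t\Big).
\]

\begin{theorem}\label{thm:test}
Suppose that $\P_1$ and $\P_2$ satisfy OD and SLD, and let $\theta\in\rr$. For $\P_1$-almost every $x^{(1)}$ and $\P_2$-almost every $x^{(2)}$, we have $\limsup_N N^{-1}\ln R_N\leq-E(\theta)$. If joint SLD holds, then
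\[
 \lim_{N\to\infty}\frac1N\ln R_N=\lim_{N\to\infty}\frac1N\ln R_N^*=-E(\theta).
\]
\end{theorem}

At $\theta=0$, this says that choosing the database with the smaller count attains the Chernoff exponent. Varying $\theta$ gives the Hoeffding trade-off between the two errors.

It matters that the database is held fixed in these two theorems, whereas the error probabilities in~\cite{Ziv88,Gut89} are averaged over the training data. The next results show that the database is by far the larger source of error.

\begin{theorem}\label{thm:text}
Suppose that $\P$ satisfies OD and SLD, and let $\Q$ be any ergodic measure with $0<h(\Q)<\Sc(\Q|\P)<\infty$. Define
\begin{alignat*}{3}
 B_N(s)&\coloneqq\{Z_N\leq s\},&\qquad\gamma(s)&\coloneqq\min\Big\{1,\frac{h(\Q)}s\Big\}&\qquad&\text{if }0<s<\Sc(\Q|\P),\\
 B_N(s)&\coloneqq\{Z_N\geq s\},&\gamma(s)&\coloneqq1-\frac{\Sr(\Q|\P)}s&&\text{if }s>\Sc(\Q|\P).
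\end{alignat*}
Then, for $\Q$-almost every $y$ and all such $s$,
\[
 \P\{x:(x,y)\in B_N(s)\}=\exp\big(-N^{\gamma(s)+o(1)}\big).
\]
\end{theorem}

\begin{corollary}\label{cor:ann}
Suppose in addition that $\Q$ satisfies UD with $k_n=O(1)$, and that there is $C$ such that $\P[a]\geq\Exp{-C|a|}$ whenever $\P[a]>0$. Then $(\P\otimes\Q)(B_N(s))=\exp(-N^{\gamma(s)+o(1)})$.
\end{corollary}

The exponent $\gamma(s)$ tends to $h(\Q)/\Sc(\Q|\P)$ as $s$ approaches the true value from either side. For identical sources this ratio is $1$, and a finer scale appears. Recall that $\P$ is \emph{$\psi$-mixing} if there is $\psi(g)\to0$ such that
\[
 |\P(A\cap T^{-n-g}B)-\P(A)\P(B)|\leq\psi(g)\,\P(A)\P(B)
\]
for all $n$, all events $A$ determined by the first $n$ letters, and all events $B$.

\begin{theorem}\label{thm:diag}
Suppose that $\P$ is $\psi$-mixing, satisfies OD with $k_n=O(1)$, and has entropy $h>0$. Then, for $\P$-almost every $y$ and all $s>h$,
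\[
 \lim_{N\to\infty}\frac{\ln N}N\ln\P\{x:Z_N(y,x)\geq s\}=-J(s),
\]
where $J(s)$ is the positive solution of $J=s\,(1-\Exp{-J/h})$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:ldp}}
\label{sec:ldp}

We first explain the shape of $\Phi$. Consider a text made of phrases of length $\ell=s^{-1}\ln N$ that are typical for an ergodic measure $\mu$. There are about $\Exp{\ell h(\mu)}$ such words, and each is present with probability about $\min\{1,N\Exp{-\ell\Sc(\mu|\P)}\}$. Using only the present ones therefore costs
\[
 \Sr(\mu|\Q)+(\Sc(\mu|\P)-s)_+
\]
per letter. This is possible as long as at least one of them is present, that is, for $s\geq\Sr(\mu|\P)$. For $-1<\alpha<0$, the best choice is $s=\Sc(\mu|\P)$. For $\alpha<-1$, it is $s=\Sr(\mu|\P)$, and the text repeats a few exceptional passages of the database. This is the freezing mechanism of Derrida's random energy model~\cite{Der81}, which also appears in random binning~\cite{Mer15}.

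The proof has four ingredients.
\begin{enumerate}
\item[I.] \emph{The count is bounded by the negative log-likelihood, for all texts at once.} This bounds the upper tail.
\item[II.] \emph{Few texts have a small count.} A renewal sum over the present words bounds the lower tail.
\item[III.] \emph{Enough texts have a small count.} We carry out the construction above.
\item[IV.] \emph{Enough texts have a large count.} We concatenate blocks that are unlikely for $\P$.
\end{enumerate}
An interpolation between two texts then turns the tail estimates into local ones.

\subsection{Preliminaries}

\begin{lemma}\label{lem:count}
The count $\oc_N(w)$ is the least number of pieces in a decomposition of $w$ into present words and single letters. Moreover:
\begin{enumerate}
\item[i.] $\uc_N(w)\leq\oc_N(w)\leq|w|$, neither count increases on passing to a subword, and
\[
 c_N(w)+c_N(w')-1\leq c_N(ww')\leq c_N(w)+c_N(w');
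\]
\item[ii.] $w$ contains at most $\uc_N(w)$ disjoint absent subwords, and absent words of length $\ell$ start at no more than $\ell\,\uc_N(w)$ positions of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each parsing repeatedly removes the longest prefix belonging to a family that is closed under taking subwords. For ZM, the family is $D_N\cup\cA$. For mZM, it is the larger family of words that become present when their last letter is deleted. By induction, the $i$-th cut of the parsing is never to the left of the $i$-th cut of another decomposition into words of the family. Each count is thus a minimum over decompositions, which gives~i. For~ii, note that every absent subword contains the last letter of some mZM phrase.
\end{proof}

We quote the following from~\cite[Lemma~3.6]{BGPR26}, where it is deduced from~\cite{Raq23}.

\begin{lemma}\label{lem:smb}
If $\P$ satisfies UD and $\supp\mu_n\subseteq\supp\P_n$ for all $n$, then $\Sc(\mu|\P)$ exists in $[0,\infty]$, and $-n^{-1}\ln\P[y_1^n]$ converges $\mu$-almost surely to an invariant function with integral $\Sc(\mu|\P)$.
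\end{lemma}

If the supports are not nested, then $\Sc(\mu|\P)=\infty$. For $u,v>0$, set
\[
 p_n(u,v)\coloneqq\ln\sum_{a\in\cA^n}\Q[a]^u\P[a]^v,\qquad p(u,v)\coloneqq\limsup_{n\to\infty}\frac{p_n(u,v)}n .
\]
The function $p$ is convex and bounded above, so it is either identically $-\infty$, or finite and continuous. By Jensen's inequality, it is finite if $\Sc(\Q|\P)<\infty$. In this notation,
\begin{equation}\label{eq:Phi-p}
 \Phi(-\beta)=p(1,\beta)\quad(0<\beta\leq1),\qquad\Phi(-\beta)=\beta\,p(1/\beta,1)\quad(\beta\geq1).
\end{equation}
For $\beta\geq1$ and $z_i\geq0$, we have $\sum z_i^\beta\leq(\sum z_i)^\beta$. With Jensen's inequality, this gives
\begin{equation}\label{eq:jensen}
 \Phi(\alpha)\geq q(\alpha)\geq\alpha\,\Sc(\Q|\P)\qquad(\alpha\in\rr)
\end{equation}
when $\Sc(\Q|\P)<\infty$.

We need one half of the subadditive variational principle; compare~\cite{CFH08} and~\cite[Lemma~3.7]{BGPR26}.

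\begin{lemma}\label{lem:var}
If $\P$ and $\Q$ satisfy UD and $p(u,v)>-\infty$, then some ergodic $\mu$ satisfies
\[
 h(\mu)-u\Sc(\mu|\Q)-v\Sc(\mu|\P)\geq p(u,v).
\]
\end{lemma}

\begin{proof}
Let $\nu_n$ be the probability on $\cA^n$ proportional to $\Q[a]^u\P[a]^v$. With $H$ the Shannon entropy,
\[
 p_n(u,v)=H(\nu_n)+u\sum_a\nu_n(a)\ln\Q[a]+v\sum_a\nu_n(a)\ln\P[a].
\]
Extend $\nu_n$ in any way to $\cA^\nn$. Pass to a subsequence along which $p_n(u,v)/n\to p(u,v)$ and $n^{-1}\sum_{j<n}\nu_n\circ T^{-j}$ converges weakly to some $\mu$. This limit is invariant, and $\limsup H(\nu_n)/n\leq h(\mu)$ by Misiurewicz's argument~\cite[proof of Theorem~8.6]{Wal82}.

Fix $m$. Apply UD to the $m$-blocks of $a$ that start in one residue class modulo $m+\tau$, and average over the classes:
\[
 -\ln\P[a]\geq\frac1{m+\tau}\sum_{j=0}^{n-m}\big(-\ln\P[a_{j+1}^{j+m}]-k_m\big).
\]
Hence
\[
 \liminf_n-\frac1n\sum_a\nu_n(a)\ln\P[a]\geq\frac1{m+\tau}\Big(-\sum_{b\in\cA^m}\mu[b]\ln\P[b]-k_m\Big).
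\]
The right-hand side tends to $\Sc(\mu|\P)$ as $m\to\infty$. The same holds for $\Q$, so $\mu$ satisfies the desired inequality. Each of its three terms is an average over the ergodic components of $\mu$; for the cross entropies, this follows from Lemma~\ref{lem:smb}. Some component therefore satisfies the inequality too.
\end{proof}

\subsection{Ingredients I and II}

The comparison of the count with the log-likelihood goes back to~\cite{ZM93}. Condition OD gives it for all texts simultaneously.

\begin{proposition}\label{prop:I}
Suppose that $\P$ satisfies OD and SLD, and let $0<\epsilon<\delta<1$. For large $N$, there is a set $G_N$ of databases with $1-\P(G_N)\leq\exp(-N^{1-\delta-o(1)})$ on which every word $w$ satisfies
\[
 (\delta-\epsilon)(\oc_N(w)-1)\ln N\leq-\ln\P[w]+\epsilon|w| .
\]
\end{proposition}

\begin{proof}
Let $L\coloneqq\lceil2\epsilon^{-1}\ln N\rceil$. Let $G_N$ be the event that all words $a$ with $|a|\leq L$ and $\P[a]\geq N^{-\delta}$ are present. There are at most $LN^\delta$ such nonempty words, and $k'_L=o(\ln N)$, so Lemma~\ref{lem:hit}.i gives the bound on the probability.

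Let $w=w_1\dotsm w_c$ be the ZM parsing. For $i<c$, let $w_i^+$ be $w_i$ followed by the next letter of $w$. These words overlap in single letters, so repeated use of OD gives
\[
 -\ln\P[w]\geq\sum_{i<c}\big(-\ln\P[w_i^+]-k_{|w_i|}\big).
\]
Each $w_i^+$ is absent. On $G_N$, this forces $\P[w_i^+]<N^{-\delta}$ or $|w_i|\geq L$. In both cases, $-\ln\P[w_i^+]\geq\delta\ln N-\frac\epsilon2|w_i|$. To conclude, note that $k_n\leq\frac\epsilon2n+\epsilon\ln N$ for all $n$ once $N$ is large.
\end{proof}

\begin{proposition}\label{prop:II}
Suppose that $\Q$ satisfies UD, and let $u>0$ and $0<v\leq1$. For $\P$-almost every $x$,
\[
 \limsup_{N\to\infty}\frac1N\ln\sum_{w\in\cA^N}\Q[w]^uN^{-v\uc_N(w)}\leq p(u,v).
\]
\end{proposition}

\begin{proof}
Fix $0<v_0<v_1<v$ and a real number $\theta>p(u,v_0)$. Let
\[
 Y_N\coloneqq\sum_{a\in D_N,\ |a|\geq1}\Exp{-\theta|a|+uk_{|a|}}\,\Q[a]^u .
\]
A word $a$ is present with probability at most $\min\{1,N\P[a]\}\leq(N\P[a])^{v_0}$. Therefore
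\[
 \int Y_N\dd\P\leq N^{v_0}\sum_{n\geq1}\Exp{-\theta n+uk_n+p_n(u,v_0)}=O(N^{v_0}).
\]
Apply Markov's inequality and the Borel--Cantelli lemma along the powers of $2$. Since $Y_N$ increases with $N$, we get $Y_N=O(N^{v_1})$ almost surely.

Write each mZM phrase of $w$ as $a_i\zeta_i$, where $\zeta_i$ consists of its last $\tau+1$ letters, or is the whole phrase if the phrase is shorter. Each $a_i$ is present, and UD gives $\Q[w]\leq\prod\Exp{k_{|a_i|}}\Q[a_i]$, the product being over the nonempty $a_i$. With $C\coloneqq\sum_{|\zeta|\leq\tau+1}\Exp{-\theta|\zeta|}$, it follows that
\[
 \Exp{-\theta N}\sum_{w\in\cA^N}\Q[w]^uN^{-v\uc_N(w)}\leq\sum_{c\geq1}\big(CN^{-v}(1+Y_N)\big)^c .
\]
The right-hand side tends to $0$. Let $\theta\downarrow p(u,v_0)$ and then $v_0\uparrow v$, along sequences.
\end{proof}

\subsection{Ingredients III and IV}

The hypotheses of Theorem~\ref{thm:ldp} are in force for the rest of the section. We define two subsets $\cS_-$ and $\cS_+$ of $\rr\times[0,\infty)$. A pair $(s,r)$ belongs to $\cS_-$ if, for every $\delta>0$ and $\P$-almost every $x$, we have
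\[
 \Q\{y:\oc_N(y_1^n)\ln N\leq sn+\delta N\}\geq\Exp{-rn-\delta N}
\]
for all large $N$ and all $0\leq n\leq N$. It belongs to $\cS_+$ if the same holds for the event $\{\uc_N(y_1^n)\ln N\geq sn-\delta N\}$.

Both sets are closed. They are also convex. To see this, let $\lambda\in(0,1)$ and glue, by Lemma~\ref{lem:glue}, words of length $\lfloor\lambda n\rfloor$ realizing one pair to words of length $n-\lfloor\lambda n\rfloor$ realizing another. This loses a factor $\Exp{o(N)}$ in probability. By Lemma~\ref{lem:count}.i, the count of the first $n$ letters differs from the sum of the two counts by at most $\tau+1$.

\begin{proposition}\label{prop:III}
Let $\mu$ be ergodic, with $\Sc(\mu|\P)$ and $\Sc(\mu|\Q)$ finite. If $s\geq\Sr(\mu|\P)$ and $r=\Sr(\mu|\Q)+(\Sc(\mu|\P)-s)_+$, then $(s,r)\in\cS_-$.
\end{proposition}

\begin{proof}
We cannot glue present words one at a time, since each connecting word may add $\tau$ phrases. We first build words made of $K$ present blocks with nothing between them.

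Write $h=h(\mu)$, $\sigma=\Sc(\mu|\P)$ and $\rho=\Sc(\mu|\Q)$. Fix $t>s$ with $t\neq\sigma$, an integer $K$, and a small $\epsilon>0$. Put $\ell\coloneqq\lceil t^{-1}\ln N\rceil$. Call a word $a_1\dotsm a_K$, with blocks $a_i\in\cA^\ell$, \emph{good} if $\Q[a_1\dotsm a_K]\geq\Exp{-K\ell(\rho+\epsilon)}$ and, for each $i$,
\[
 \P[a_i]\geq\Exp{-\ell(\sigma+\epsilon)},\qquad\big|\ln\mu[a_1\dotsm a_i]+i\ell h\big|\leq\epsilon\ell .
\]
By Lemma~\ref{lem:smb} and the Shannon--McMillan--Breiman theorem, these words have $\mu$-measure $1-o(1)$.

For $i=K-1,\dots,0$ in turn, call a word $b$ of $i$ blocks good if $\mu[b]>0$ and the set $X(b)$ of blocks $a$ for which $ba$ is good satisfies $\sum_{a\in X(b)}\mu[ba]\geq\frac12\mu[b]$. The measure of the words that are not good at most doubles at each step. So the empty word is good for large $N$. Every good $b$ extends to a good word of $K$ blocks. Thus $\mu[ba]\leq\Exp{-\ell(h-2\epsilon)}\mu[b]$ for $a\in X(b)$, and
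\[
 \#X(b)\geq\tfrac12\Exp{\ell(h-2\epsilon)} .
\]

Let $d\coloneqq\lceil N^{-1+\epsilon}\Exp{\ell(\sigma+\epsilon)}\rceil$. For small $\epsilon$ and large $N$, we have $d\leq\#X(b)$. Indeed, if $t>\sigma$ then $d=1$, and if $t<\sigma$ we use $\sigma-t<h$. Hence $X(b)$ contains at least $\#X(b)/(2d)$ disjoint groups of $d$ blocks, each of $\P$-measure at least $N^{-1+\epsilon}$. The groups do not depend on $x$, and their total number over all $b$ is polynomial in $N$. By Lemma~\ref{lem:hit}.i and the Borel--Cantelli lemma, almost surely every group contains a present block once $N$ is large. Each $X(b)$ then contains at least
\[
 \exp\big(\ell\,[h-(\sigma-s)_+-(4+t)\epsilon]\big)
\]
present blocks. Let $W$ be the set of good words of $K$ blocks, all of them present. Choosing the blocks successively gives
\[
 \Q(W)\geq\exp\big(-K\ell\,[r+(5+t)\epsilon]\big).
\]

Now glue $M\coloneqq\lceil n/(K\ell)\rceil$ words of $W$ by Lemma~\ref{lem:glue}. This gives a set of texts of measure at least $(\Exp{-k'_{K\ell}}\Q(W))^M\geq\exp(-n[r+(5+t)\epsilon]-o(N))$. On this set,
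\[
 \oc_N(y_1^n)\ln N\leq M(K+\tau)\ln N\leq nt(1+\tau/K)+o(N).
\]
It remains to take $t$ close to $s$, $K$ large and $\epsilon$ small.
\end{proof}

\begin{proposition}\label{prop:IV}
Let $\nu$ be a probability on $\supp\Q_m$. Put
\[
 \kappa\coloneqq-\sum_a\nu(a)\ln\P[a]-k'_m,\qquad\Delta\coloneqq\sum_a\nu(a)\ln\frac{\nu(a)}{\Q[a]}.
\]
Then $\big(\frac{\kappa}{m+\tau},\frac{\Delta+k'_m}{m+\tau}\big)\in\cS_+$.
\end{proposition}

\begin{proof}
We may assume that $\kappa>0$. Fix $\epsilon\in(0,1)$. Let $N'$ be the least power of $2$ with $N'\geq N$, and let $j\coloneqq\lceil(1+2\epsilon)\kappa^{-1}\ln N'\rceil$. Call a tuple $(a_1,\dots,a_j)$ of $m$-blocks \emph{rare} if $\prod_i\Exp{k'_m}\P[a_i]\leq(N')^{-1-\epsilon}$. Call it \emph{missing} if no word $a_1\xi_1a_2\dotsm\xi_{j-1}a_j$ with all $|\xi_i|\leq\tau$ lies in $D_{N'}$.

By the law of large numbers, rare tuples have $\nu^{\otimes j}$-measure $1-o(1)$. By~\eqref{eq:ud0} and a union bound over the $\xi_i$ and the starting position, a rare tuple fails to be missing with probability at most $(N')^{-\epsilon}$. This is summable over the powers of $2$. So, for almost every $x$, the missing tuples have $\nu^{\otimes j}$-measure $1-o(1)$.

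Let $M\coloneqq\lfloor n/(m+\tau)\rfloor$. Draw $a_1,\dots,a_M$ independently from $\nu$, and form $\lfloor M/j\rfloor$ consecutive $j$-tuples. By the inequalities of Markov and Chebyshev, the following holds with probability at least $\frac12$, for large $N$ and all $n\leq N$: a fraction at least $1-\epsilon$ of the tuples are missing, and
\[
 \sum_i\ln\frac{\nu(a_i)}{\Q[a_i]}\leq M\Delta+\epsilon N.
\]
Glue these sequences by Lemma~\ref{lem:glue}. The glued words have length at most $n$, and their cylinders cover a set of $\Q$-measure at least $\frac12\Exp{-M(\Delta+k'_m)-\epsilon N}$. On this set, Lemma~\ref{lem:count}.ii gives
\[
 \uc_N(y_1^n)\ln N\geq(1-\epsilon)\lfloor M/j\rfloor\ln N\geq\frac{1-\epsilon}{1+2\epsilon}\,\frac{\kappa n}{m+\tau}-o(N).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{lemma}\label{lem:ivt}
For every $x$ and all real numbers $c_-,c_+$ with $c_-+1\leq c_+$, the count $c=c_N(y_1^N)$ satisfies
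\[
 \Q\{c_--\tau-1\leq c\leq c_++\tau+1\}\geq\frac{\Exp{-2k'_N}}{N+1}\,\Q\{c\leq c_+\}\,\Q\{c\geq c_-\}.
\]
\end{lemma}

\begin{proof}
Take texts $y$ and $z$ with $c_N(y_1^N)\leq c_+$ and $c_N(z_1^N)\geq c_-$. The function $f(j)\coloneqq c_N(y_1^j)+c_N(z_{j+1}^N)$ changes by at most $1$ at each step, so it takes a value in $[c_-,c_+]$ for some $j\in\{0,\dots,N\}$. Hence there is a fixed $j$ for which $f(j)\in[c_-,c_+]$ on a set of pairs $(y,z)$ of $(\Q\otimes\Q)$-measure at least $(N+1)^{-1}\Q\{c\leq c_+\}\Q\{c\geq c_-\}$. Glue $y_1^j$ to $z_{j+1}^N$ by Lemma~\ref{lem:glue}; nothing needs gluing if $j$ is $0$ or $N$. The count of the first $N$ letters is within $\tau+1$ of $f(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
We first show that
\begin{equation}\label{eq:support}
 \sup_{(s,r)\in\cS_\pm}(\alpha s-r)\geq\Phi(\alpha)\qquad\text{for }\pm\alpha>0 .
\end{equation}
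Let $\alpha=-\beta<0$. If $\beta\leq1$, take $s=\Sc(\mu|\P)$ in Proposition~\ref{prop:III}. Then
\[
 \alpha s-r=h(\mu)-\Sc(\mu|\Q)-\beta\Sc(\mu|\P).
\]
If $\beta\geq1$, take $s=\Sr(\mu|\P)$. Then
\[
 \alpha s-r=\beta\big[h(\mu)-\beta^{-1}\Sc(\mu|\Q)-\Sc(\mu|\P)\big].
\]
In both cases, Lemma~\ref{lem:var} and~\eqref{eq:Phi-p} give~\eqref{eq:support}. For $\alpha>0$, take $\nu(a)$ proportional to $\Q[a]\P[a]^{-\alpha}$ in Proposition~\ref{prop:IV}. Then
\[
 \alpha s-r=\frac1{m+\tau}\Big(\ln\sum_{a\in\supp\Q_m}\Q[a]\P[a]^{-\alpha}-(1+\alpha)k'_m\Big),
\]
whose limit superior as $m\to\infty$ is $q(\alpha)$.

\emph{Part i.} Fix a rational $\alpha\notin\{0,\alpha_*\}$. The lower bound on the limit holds almost surely by~\eqref{eq:support}. For $\alpha\in[-1,0)$, the upper bound is Proposition~\ref{prop:II} with $(u,v)=(1,-\alpha)$. For $\alpha=-\beta<-1$, it follows from the same proposition and
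\[
 \sum_w\Q[w]N^{-\beta c_N(w)}\leq\Big(\sum_w\Q[w]^{1/\beta}N^{-\uc_N(w)}\Big)^\beta .
\]
For $\alpha>0$, Proposition~\ref{prop:I} bounds the limit superior almost surely by
\[
 q\Big(\frac\alpha{\delta-\epsilon}\Big)+\frac{\alpha\epsilon}{\delta-\epsilon},
\]
and we let $\delta\uparrow1$ and $\epsilon\downarrow0$. Here we use that $\Phi$ is continuous below $\alpha_*$ and infinite above it. The same fact, with monotonicity in $\alpha$, extends the result to all real $\alpha\neq\alpha_*$.

\emph{Part ii, upper bound.} Chebyshev's inequality and Part~i give
\[
 \limsup_{N}\frac1N\ln\Q\{Z_N\leq s\}\leq-I_-(s),\qquad\limsup_N\frac1N\ln\Q\{Z_N\geq s\}\leq-I_+(s).
\]
The exclusion of $\alpha_*$ does no harm, because $\Phi$ is nondecreasing and the bound for $\alpha=0$ is trivial. By~\eqref{eq:jensen}, $I_-$ vanishes to the right of $s_0\coloneqq\Sc(\Q|\P)$ and $I_+$ vanishes to its left. So $I=I_-+I_+$. For a closed set, apply the two bounds at its points nearest to $s_0$ on either side.

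\emph{Part ii, lower bound.} We claim that $(s,r)\in\cS_\pm$ whenever $r=I_\pm(s)$ is finite. Otherwise, separation from the closed convex set $\cS_\pm$ gives $\alpha$ and $\lambda$ with
\[
 \alpha s-\lambda r>\sup_{(s',r')\in\cS_\pm}(\alpha s'-\lambda r').
\]
Both sets are stable under increasing $r'$. The set $\cS_-$ is stable under increasing $s'$, and $\cS_+$ under decreasing $s'$. Hence $\lambda\geq0$ and $\pm\alpha\geq0$. Since $r'\geq0$, we may increase $\lambda$ slightly and normalize to $\lambda=1$. On $\cS_-$ we have $s'\geq0$, so there we may also take $\alpha<0$. For $\cS_+$, the value $\alpha=0$ is impossible because $(0,0)\in\cS_+$. Now~\eqref{eq:support} gives $\alpha s-\Phi(\alpha)>I_\pm(s)$, a contradiction.

Apply the claim to countable dense subsets of $\cS_\pm$. Almost surely, for all $s$ with $I(s)<\infty$ and all $\delta>0$,
\[
 \Q\{Z_N\leq s+\delta\}\,\Q\{Z_N\geq s-\delta\}\geq\Exp{-NI(s)-o(N)} .
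\]
Lemma~\ref{lem:ivt} gives the same lower bound for $\Q\{|Z_N-s|<2\delta\}$.
\end{proof}

\begin{remark}\label{rem:corner}
Let $\mu$ be given by Lemma~\ref{lem:var} for $u=v=1$. Proposition~\ref{prop:III} and the upper bound show that $I_-(s)=-q(-1)-s$ on $[\Sr(\mu|\P),\Sc(\mu|\P)]$. So the derivative of $\Phi$ jumps by at least $h(\mu)$ at $-1$. The pressure of a single waiting time under $\P\otimes\Q$ also changes form at $-1$, but it is constant to the left of that point~\cite[Theorem~A]{CR23}.
\end{remark}

\section{A classification problem}
\label{sec:test}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Form $p_n$ and $p$ with $\Q=\P_1$ and $\P=\P_2$. Write $c^{(1)}$ and $c^{(2)}$ for the counts with respect to the two databases. Fix $t\in(0,1)$ and $\epsilon>0$ with $t(1+\epsilon)<1$. By Proposition~\ref{prop:I}, for almost every $x^{(1)}$ and large $N$, all $w\in\cA^N$ satisfy
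\[
 c^{(1)}(w)\ln N\leq-(1+\epsilon)\ln\P_1[w]+\epsilon N .
\]
If $\P_1[w]>0$ and the test decides for $\P_2$ on $w$, then $\P_1[w]^{-1-\epsilon}N^{-c^{(2)}(w)}\geq\Exp{(\theta-\epsilon)N}$. Raising this to the power $t$ gives
\[
 \P_1\{\text{decide }2\}\leq\Exp{-t(\theta-\epsilon)N}\sum_{w\in\cA^N}\P_1[w]^{1-t(1+\epsilon)}N^{-tc^{(2)}(w)} .
\]
Apply Proposition~\ref{prop:II} to $x^{(2)}$ and let $\epsilon\downarrow0$:
\[
 \limsup_N\frac1N\ln\P_1\{\text{decide }2\}\leq-t\theta+p(1-t,t).
\]
Exchange the sources, and replace $t$ by $1-t$ and $\theta$ by $-\theta$. This bounds the exponent of $\P_2\{\text{decide }1\}$ by $(1-t)\theta+p(1-t,t)$. Optimizing over rational $t$ proves the first assertion.

Now assume joint SLD. As $R_N^*\leq R_N$, it is enough to bound $R_N^*$ from below, and we may assume that $E(\theta)<\infty$. Fix $m$ and let $M\coloneqq\lceil N/m\rceil$. Consider $M$-tuples of $m$-blocks that lie in both supports. Lemma~\ref{lem:glue} provides one gluing map for both measures. Any test splits these tuples into two classes, according to its decision on the first $N$ letters of the glued word. Applying the lemma to each class gives
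\[
 R_N^*\geq\Exp{-Mk'_m}\sum_{a_1,\dots,a_M}\min\Big\{\prod_i\P_1[a_i],\ \Exp{-N\theta}\prod_i\P_2[a_i]\Big\}.
\]
Chernoff's theorem~\cite{Che52} says that, for positive functions $f_1,f_2$ on a finite set,
\[
 \lim_{M\to\infty}\frac1M\ln\sum\min\{f_1^{\otimes M},f_2^{\otimes M}\}=\inf_{0<t<1}\ln\sum f_1^{1-t}f_2^t .
\]
We use it with $f_1(a)=\P_1[a]$ and $f_2(a)=\Exp{-m\theta}\P_2[a]$. Iterating~\eqref{eq:ud0} gives $p_m(1-t,t)\geq m\,p(1-t,t)-k_m$. Therefore
\[
 \liminf_N\frac1N\ln R_N^*\geq-E(\theta)-\frac{k_m+k'_m}m ,
\]
and we let $m\to\infty$.
\end{proof}

\begin{remark}
The proof uses only the law of each set $D_N$ and the inclusion $D_N\subseteq D_{N+1}$. If $k_n=O(1)$, we may thus take for $\P_2$ the time reversal of $\P_1$, and use the reversed string $x_N\dotsm x_1$ as the second database. Under joint SLD, one training sequence then suffices to test the arrow of time, in the sense of~\cite{BJPP18}, with the optimal exponents.
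\end{remark}

\section{Deviations of the database}
\label{sec:text}

\subsection{Distinct sources}

A typical text uses only about $N^{h(\Q)/s}$ words of length $s^{-1}\ln N$. The database can lower the estimate by containing all of them, and raise it by avoiding all of them. We show that neither strategy can be substantially improved.

Assume the hypotheses of Theorem~\ref{thm:text}, and abbreviate $h=h(\Q)$, $\Sc=\Sc(\Q|\P)$ and $\Sr=\Sc-h$. Given $t>h$ and a small rational $\epsilon>0$, put $\ell\coloneqq\lfloor t^{-1}\ln N\rfloor$ and
\[
 \cT_\ell\coloneqq\big\{a\in\cA^\ell:|\ln\Q[a]+\ell h|\leq\epsilon\ell\text{ and }|\ln\P[a]+\ell\Sc|\leq\epsilon\ell\big\}.
\]
Then $\#\cT_\ell\leq\Exp{\ell(h+\epsilon)}$ and $\P(\cT_\ell)\leq\Exp{-\ell(\Sr-2\epsilon)}$. A position $j\in\{0,\dots,N-\ell\}$ \emph{carries} the word $y_{j+1}^{j+\ell}$. It is \emph{regular} if that word lies in $\cT_\ell$ and does not recur in $y$ within the next $\Exp{\ell(h-\epsilon)}$ steps.

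\begin{lemma}\label{lem:reg}
For $\Q$-almost every $y$, all such $t$ and $\epsilon$, and all $\eta\in[0,1]$, the following hold as $N\to\infty$.
\begin{enumerate}
\item[i.] All but $o(N)$ positions are regular.
\item[ii.] Any $\eta N$ regular positions carry at least $\frac\eta2\Exp{\ell(h-\epsilon)}$ distinct words.
\item[iii.] Let $2\epsilon\leq\delta<1$, and let $x$ belong to the set $G_N$ of Proposition~\ref{prop:I}. If at most $\eta N$ regular positions carry absent words, then $Z_N\leq t+\frac2\delta(\eta\Sc+2\epsilon)+o(1)$, uniformly in such $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_\ell(y)$ be the first return time of $y$ to $[y_1^\ell]$. Ornstein and Weiss~\cite{OW93} proved that $\ell^{-1}\ln V_\ell\to h$ almost surely. Together with Lemma~\ref{lem:smb} and the Shannon--McMillan--Breiman theorem, this shows that
\[
 \Omega_m\coloneqq\{y:y_1^\ell\in\cT_\ell\text{ and }V_\ell(y)>\Exp{\ell(h-\epsilon)}\text{ for all }\ell\geq m\}
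\]
has $\Q$-measure tending to $1$ as $m\to\infty$. Birkhoff's theorem for these sets gives~i. One word is carried by at most $1+N\Exp{-\ell(h-\epsilon)}\leq2N\Exp{-\ell(h-\epsilon)}$ regular positions, which gives~ii.

For~iii, choose a residue class modulo $\ell$ that contains at least $(1-\eta-o(1))N/\ell$ regular positions carrying present words. Cut $y_1^N$ into blocks along this class. Call the blocks at those positions good, and all the others, including the two end pieces, bad. By~\eqref{eq:ud0} and Lemma~\ref{lem:smb}, the sum of $-\ln\P[b]$ over all blocks $b$ is at most $N\Sc+o(N)$. Each good block contributes at least $\ell(\Sc-\epsilon)$, so
\begin{equation}\label{eq:bad}
 \sum_{b\text{ bad}}-\ln\P[b]\leq N(\eta\Sc+\epsilon)+o(N).
\end{equation}
Finally, $\oc_N(y_1^N)\leq N/\ell+2+\sum_{b\text{ bad}}(\oc_N(b)-1)$. Apply Proposition~\ref{prop:I} to each bad block.
\end{proof}

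\begin{proof}[Proof of Theorem~\ref{thm:text}]
Fix $y$ as in Lemma~\ref{lem:reg}. In each of the four steps, $t$ is chosen first and $\epsilon$ is then taken small. The stated exponent follows on letting $\epsilon\to0$ and then $t\to s$.

\emph{Lower bound for $h<s<\Sc$.} Take $t\in(h,s)$ and $0<\delta<1-h/t$. Glue all the words of $\cT_\ell$ together by Lemma~\ref{lem:glue}. The result has length less than $N$. So all these words are present with probability at least
\[
 \exp\big(-\#\cT_\ell\,[\ell(\Sc+\epsilon)+k'_\ell]\big)\geq\exp\big(-N^{(h+\epsilon)/t+o(1)}\big).
\]
Since $1-\delta>(h+\epsilon)/t$, removing the complement of $G_N$ changes this bound negligibly. On the remaining event, Lemma~\ref{lem:reg}.iii with $\eta=0$ gives $Z_N\leq s$.

\emph{Upper bound for $h<s<\Sc$.} Take $t\in(s,\Sc)$ and $\eta\coloneqq\frac12(1-s/t)$. If $Z_N\leq s$, then at most $sN/t$ positions carry absent words, by Lemma~\ref{lem:count}.ii. Thus at least $\eta N$ regular positions carry present words. By Lemma~\ref{lem:reg}.ii, $x_1^N$ contains at least $\frac\eta2\Exp{\ell(h-\epsilon)}$ distinct words of $\cT_\ell$. Choosing a residue class modulo $\ell$, we find $M\coloneqq\lceil\frac\eta{2\ell}\Exp{\ell(h-\epsilon)}\rceil$ disjoint occurrences of such words. By~\eqref{eq:ud0}, this has probability at most
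\[
 \binom NM\big(\Exp{k_\ell}\P(\cT_\ell)\big)^M\leq\exp\big(M\ell\,[t-\Sc+3\epsilon+o(1)]\big)\leq\exp\big(-N^{(h-\epsilon)/t-o(1)}\big).
\]

\emph{Lower bound for $s>\Sc$.} Take $t>s$. If all words of $\cT_\ell$ are absent, then $y_1^N$ contains $(1-o(1))N/\ell$ disjoint absent words, and so $Z_N\geq s$. Apply Lemma~\ref{lem:hit}.ii with $g=0$ and $\rho=\Exp{k_\ell}\P(\cT_\ell)$. Since $\Sr>2\epsilon$, we have $\rho\ell\to0$. The event therefore has probability at least $\exp(-N^{1-(\Sr-2\epsilon)/t+o(1)})$.

\emph{Upper bound for $s>\Sc$.} Take $t\in(\Sc,s)$ and $0<\delta<\Sr/s$, so that the complement of $G_N$ is negligible. Take $\eta>0$ and $\epsilon$ so small that $t+\frac2\delta(\eta\Sc+2\epsilon)<s$. Suppose that $x\in G_N$ and $Z_N\geq s$. By Parts~iii and~ii of Lemma~\ref{lem:reg}, the set $F$ of absent words of $\cT_\ell$ has at least $\frac\eta2\Exp{\ell(h-\epsilon)}$ elements. Hence $\P(F)\geq\frac\eta2\Exp{-\ell(\Sr+2\epsilon)}$. By Lemma~\ref{lem:hit}.i and a union bound over $F$, the probability is at most
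\[
 2^{\#\cT_\ell}\exp\big(-N^{1-(\Sr+2\epsilon)/t-o(1)}\big).
\]
The first factor is absorbed by the second, because $t>\Sc+3\epsilon$.

It remains to treat $0<s\leq h$. The upper bound follows by monotonicity from the case $s>h$. For the lower bound, the event $x_1^N=y_1^N$ gives $c_N=1$ and has probability $\Exp{-N\Sc+o(N)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ann}]
The lower bounds follow from the theorem, because almost sure convergence implies convergence in probability.

For the upper bounds, call a position regular as soon as it carries a word of $\cT_\ell$. Fix $\eta>0$ and let $F\subseteq\cA^\ell$. If $\eta N$ positions carry words of $F$, then $\eta N/(\ell+\tau)$ of them lie in one residue class modulo $\ell+\tau$. By UD with $k_n=O(1)$, this event has $\Q$-probability at most
\[
 (\ell+\tau)\,2^{1+N/(\ell+\tau)}\big(C'\Q(F)\big)^{\eta N/(\ell+\tau)},
\]
for a constant $C'$, provided that $C'\Q(F)\leq1$. This is at most $\Exp{-N/\ell}$ once $\Q(F)$ is small enough and $N$ is large. Apply it to the complement of $\cT_\ell$, and to all $F\subseteq\cT_\ell$ with $\#F\leq\Exp{\ell(h-2\epsilon)}$. If $h+\epsilon<t$, there are $\Exp{o(N/\ell)}$ such sets.

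So, outside a set of texts of measure $\Exp{-N/(2\ell)}$, fewer than $\eta N$ positions are irregular, and any $\eta N$ regular positions carry more than $\Exp{\ell(h-2\epsilon)}$ words. These facts replace Parts~i and~ii of Lemma~\ref{lem:reg}. In Part~iii, the lower bound on $\P[a]$ replaces the right-hand side of~\eqref{eq:bad} by $2C\eta N+o(N)$. With $\eta$ small, the two upper bounds above now hold uniformly over the remaining texts, with one more $\epsilon$ in the exponents.
\end{proof}

\subsection{Identical sources}

When $\P=\Q$, the database cannot cheaply avoid all typical words. It can instead avoid a set of short marker words of total frequency $\theta/\ln N$, at a cost of $\theta N/\ln N$. The text meets these markers roughly as a Poisson process. A phrase then ends at the first marker or after $h^{-1}\ln N$ letters, whichever comes first. Its mean length is $f(\theta,1/h)\ln N$, where
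\[
 f(\theta,z)\coloneqq\int_0^z\Exp{-\theta u}\dd u .
\]
The function $f$ is strictly decreasing in $\theta$, and $f(J(s),1/h)=1/s$. The main point is that no other set of absent words does better.

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
By monotonicity and the continuity of $J$, we may fix $s$. We use two facts about a sample $y$ of $\P$ conditioned on $y_1^j$. First, by OD, there is a constant $C$ such that any event determined by $y_j,y_{j+1},\dots$ has conditional probability at most $C$ times its probability. Second, an event determined by $y_{j+g+1},y_{j+g+2},\dots$ has conditional probability within a factor $1\pm\psi$ of its probability, where $\psi=\psi(g)$. Both facts apply at stopping times.

\emph{Upper bound.} Fix $0<\theta<J(s)$. Choose $\epsilon>0$ small and $g$ large, so that
\[
 \frac{1-\psi}{1+\psi}\,f\Big(\theta,\frac{1-2\epsilon}h\Big)>\frac1s .
\]
Let $\ell\coloneqq\lfloor(1-2\epsilon)h^{-1}\ln N\rfloor$. Let $\cU$ be the set of nonempty words $a$ with $|a|\leq\ell$ and $\P[a]\geq N^{-1+\epsilon}$. It is closed under taking nonempty subwords, it has at most $\ell N^{1-\epsilon}$ elements, and $\P\{y_1^\ell\notin\cU\}\to0$.

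For $F\subseteq\cU$, let $S_F(n)$ be the probability that a sample of length $n$ has no subword in $F$. Call $F$ \emph{cheap} if $S_F(N)\geq\Exp{-\theta N/\ln N}$. Let $F(x)$ be the set of absent words in $\cU$. A union bound gives
\begin{equation}\label{eq:cheap}
 \P\{x:F(x)\text{ is not cheap}\}\leq2^{\#\cU}\Exp{-\theta N/\ln N}=\Exp{-(\theta-o(1))N/\ln N}.
\end{equation}
Mixing gives $S_F(N)\leq((1+\psi)S_F(n))^{\lfloor N/(n+g)\rfloor}$. Hence, uniformly over cheap $F$ and $n\leq\ell$,
\begin{equation}\label{eq:surv}
 S_F(n)\geq(1+\psi)^{-1}\Exp{-\theta n/\ln N}-o(1).
\end{equation}

Fix a cheap $F$. Parse $y$ by repeatedly removing the longest prefix that is either a letter, or a word of $\cU$ with no subword in $F$. The position of the first letter of each phrase is a stopping time. Condition on $y$ up to and including that letter, and let $L\leq\ell$ be the length of the phrase. For $g+2\leq n\leq\ell$, the conditional probability of $\{L\geq n\}$ is at least
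\[
 (1-\psi)S_F(n-g-1)-C\big[S_F(n-g-1)-S_F(n)\big]-C\,\P\{y_1^\ell\notin\cU\}.
\]
Here we look at the $n$ letters from the start of the phrase. The first term accounts for the last $n-g-1$ of them avoiding $F$. The second removes the case where those letters avoid $F$ but the whole word does not. The third removes the case where the word is not in $\cU$.

Sum over $n$. The brackets telescope to at most $g+1$. By~\eqref{eq:surv}, there is $\eta>0$ such that, for large $N$ and every cheap $F$, the conditional mean of $L$ is at least $(1+\eta)s^{-1}\ln N$. By the Azuma--Hoeffding inequality, the first $\lceil sN/\ln N\rceil-1$ phrases cover $y_1^N$ except with probability $\Exp{-cN/\ln N}$, where $c>0$ does not depend on $F$.

This probability remains summable in $N$ after a union bound over the $2^{\#\cU}$ sets $F$. So, for almost every $y$ and large $N$, the covering holds for all cheap $F$ at once. When $F=F(x)$, every phrase is present or is a letter. By Lemma~\ref{lem:count}, $Z_N<s$ whenever $F(x)$ is cheap. Now use~\eqref{eq:cheap} and let $\theta\uparrow J(s)$.

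\emph{Lower bound.} Fix $\theta>J(s)$. Choose $\epsilon>0$ small and $g$ large, so that
\[
 (1+\psi)\,f\Big((1-\psi)\theta,\frac{1+2\epsilon}h\Big)<\frac1s .
\]
Put $\ell\coloneqq\lceil(1+2\epsilon)h^{-1}\ln N\rceil$, $m\coloneqq\lceil\sqrt{\ln N}\,\rceil$ and $\lambda\coloneqq\theta/\ln N$. No letter has probability $1$, so mixing gives $\max_{a\in\cA^m}\P[a]\leq\Exp{-c_0m}$ for some $c_0>0$ and large $m$.

We claim that some $F\subseteq\cA^m$, depending on $N$, satisfies
\begin{equation}\label{eq:marker}
 \P(F)=(1+o(1))\lambda,\qquad\sum_{j=1}^{m+g}\P\{y_1^m\in F,\ y_{j+1}^{j+m}\in F\}=o(\lambda).
\end{equation}
Indeed, include each word in $F$ independently with probability $\lambda$. Then $\P(F)$ has mean $\lambda$ and variance at most $\Exp{-c_0m}=o(\lambda^2)$. Given $y_1^j$, the equality $y_1^m=y_{j+1}^{j+m}$ determines $y_{j+1}^{j+m}$, so it has probability at most $C\Exp{-c_0m}$. The sum in~\eqref{eq:marker} thus has mean at most $(m+g)(\lambda^2+C\Exp{-c_0m})=o(\lambda)$. The inequalities of Chebyshev and Markov prove the claim.

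Let $A_N$ be the set of databases for which all words of $F$ are absent. By Lemma~\ref{lem:hit}.ii with $\rho=(1+\psi)\P(F)$,
\begin{equation}\label{eq:AN}
 \P(A_N)\geq\exp\big(-(1+\psi+o(1))\,\theta N/\ln N\big).
\end{equation}
Let $e_n$ be the probability that no word of $F$ starts at any of the positions $1,\dots,n$, with $e_n=1$ for $n\leq0$. Then $e_n-e_{n+1}$ is the probability that one starts at $1$ and none starts at $2,\dots,n+1$. Treat the positions beyond $m+g$ by mixing and the others by~\eqref{eq:marker}. This gives $e_n-e_{n+1}\geq(1-\psi)\lambda e_n-o(\lambda)$. Since $\lambda\ell$ is bounded,
\[
 e_n\leq\Exp{-(1-\psi)\lambda n}+o(1)\qquad\text{uniformly for }0\leq n\leq\ell .
\]

Cut $y$ into consecutive words, ending each as soon as it contains a word of $F$ or has length $\ell$. The ends are stopping times. Given the preceding words, the next one is longer than $n$ with probability at most $(1+\psi)e_{n-g-m+1}$. Its conditional mean length is therefore at most $(1-\eta)s^{-1}\ln N$, for some $\eta>0$ and large $N$.

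Fix $x\in A_N$. One of these words can be present only if it has length $\ell$. As at most $N$ words of that length are present, the conditional probability of this is at most
\[
 C\big(N^{-\epsilon}+\P\{y:\P[y_1^\ell]>N^{-1-\epsilon}\}\big)=o(1).
\]
Consider the first $\lceil(1+\frac\eta2)sN/\ln N\rceil$ words. Apply the Azuma--Hoeffding inequality to their lengths, and to the number of them that are present. Except with probability $\Exp{-cN/\ln N}$, they fit inside $y_1^N$ and at least $sN/\ln N$ of them are absent. Then $Z_N\geq s$ by Lemma~\ref{lem:count}.ii. The constant $c>0$ does not depend on $x\in A_N$.

Average over $x$ with respect to $\P(\,\cdot\,|A_N)$, and apply Markov's inequality and the Borel--Cantelli lemma. For almost every $y$ and large $N$, we obtain $\P\{x:Z_N\geq s\}\geq\frac12\P(A_N)$. Use~\eqref{eq:AN}, and let $g\to\infty$ and $\theta\downarrow J(s)$.
\end{proof}

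\section{Examples}
\label{sec:ex}

\subsection{Hidden-Markov measures and quantum instruments}

A hidden-Markov measure with an irreducible finite hidden chain can be written as $\P[a]=\pi M_a\mathbf1$. Here $M_a=M_{a_1}\dotsm M_{a_n}$ is a product of nonnegative matrices, and $\pi$ is strictly positive. An irreducible quantum instrument gives $\P[a]=\operatorname{tr}(\varrho\,M_a[\mathbf1])$, where $M_a$ is a product of completely positive maps and $\varrho$ is a faithful state. All these measures are ergodic and satisfy UD and SLD with $k_n=O(1)$; see~\cite{BCJP21} and~\cite[\S6]{BGPR26}.

\begin{lemma}
These measures satisfy OD with $k_n=O(1)$.
\end{lemma}

\begin{proof}
Equip vectors with the supremum norm, or observables with the operator norm. Positivity gives $\|M_a\|=\|M_a\mathbf1\|$, by the Russo--Dye theorem in the quantum case. Hence $c\|M_a\|\leq\P[a]\leq\|M_a\|$ for some $c>0$. For each letter $\xi$, choose a generalized inverse $M_\xi^-$, that is, a linear map with $M_\xi M_\xi^-M_\xi=M_\xi$. Then $\|M_{a\xi b}\|\leq\|M_{a\xi}\|\,\|M_\xi^-\|\,\|M_{\xi b}\|$.
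\end{proof}

Theorem~\ref{thm:ldp} thus applies to every such pair with finite cross entropy. For hidden-Markov measures, the nonzero probabilities decay at most exponentially. So it is enough that the supports be nested, and then $\alpha_*=\infty$. Corollary~\ref{cor:ann} applies as soon as $h(\Q)$ and $\Sr(\Q|\P)$ are also positive.

If the hidden chain is aperiodic, then the measure is $\psi$-mixing, and Theorem~\ref{thm:diag} applies when its entropy is positive. If the emission probabilities are positive as well, then $M_\xi$ is strictly positive for every long enough word $\xi$. Any two such measures satisfy joint SLD.

\subsection{Gibbs measures and mixing conditions}

Condition OD follows from~\eqref{eq:ud0} if there is $c>0$ such that $\P[\xi b]\geq c\,\P[b]$ for all letters $\xi$ and words $b$ with $\P[\xi b]>0$. It therefore holds for the immediately decoupled measures of~\cite{BGPR25}. Invariant Gibbs measures for absolutely summable interactions satisfy UD and SLD with $\tau=0$; see~\cite{CR23,BGPR25}. Hence they satisfy OD and joint SLD. This includes the long-range ferromagnets of~\cite[\S6.4]{BGPR26}, for which $q$ is not differentiable at the origin.

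A general $\psi$-mixing measure satisfies UD and SLD. Propositions~\ref{prop:II} and~\ref{prop:III} use no more than this. So Theorem~\ref{thm:ldp}.i for $\alpha<0$ and the lower-tail estimates, including the freezing transition, hold for all $\psi$-mixing pairs with finite cross entropy. We have not identified the upper tail without OD.

\subsection{Bernoulli measures}

For fully supported Bernoulli measures,
\[
 \Phi(\alpha)=\begin{cases}\ln\sum_{\xi\in\cA}\Q[\xi]\,\P[\xi]^{-\alpha}&\text{if }\alpha\geq-1,\\[2pt]
 -\alpha\ln\sum_{\xi\in\cA}\P[\xi]\,\Q[\xi]^{-1/\alpha}&\text{if }\alpha<-1.\end{cases}
\]
The derivative jumps at $-1$ by the entropy of the distribution proportional to $\P[\xi]\Q[\xi]$. Letting $\alpha\to-\infty$ gives $I(0)=\Sc(\P|\Q)$, which is the cost for the text to copy the database. The graph of $I$ thus runs from $(0,\Sc(\P|\Q))$ to $(\Sc(\Q|\P),0)$. By Corollary~\ref{cor:recip}, exchanging the sources reflects this arc in the diagonal.

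\appendix

\section{Two decoupling lemmas}

The first lemma is a form of the concatenation argument of~\cite{CJPS19}.

\begin{lemma}\label{lem:glue}
Suppose that $\Q$ satisfies SLD, and fix $n_1,\dots,n_M\in\nn$. To each tuple $\mathbf a\in\prod_i\supp\Q_{n_i}$, one can assign a word $\Gamma(\mathbf a)=a_1\xi_1a_2\dotsm\xi_{M-1}a_M$ with all $|\xi_i|\leq\tau$, so that every set $B$ of tuples satisfies
\[
 \Q\Big(\bigcup_{\mathbf a\in B}[\Gamma(\mathbf a)]\Big)\geq\sum_{\mathbf a\in B}\prod_{i=1}^M\Exp{-k'_{n_i}}\Q[a_i].
\]
Under joint SLD, the same map $\Gamma$ works for both measures on the tuples that lie in both supports.
\end{lemma}

\begin{proof}
Applying SLD from right to left gives $\Q[\Gamma(\mathbf a)]\geq\prod_i\Exp{-k_{n_i}}\Q[a_i]$. Sort the tuples into at most $(\tau+1)^{M-1}$ classes according to the lengths of the $\xi_i$. Within one class, the cylinders are disjoint. Keep the heaviest class.
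\end{proof}

Part~i of the second lemma is a version for sets of Kontoyiannis's bound on waiting times~\cite{Kon98,CR23}. Part~ii uses the induction of the Lov\'asz local lemma~\cite{EL75}.

\begin{lemma}\label{lem:hit}
Let $F\subseteq\cA^m$, and let $S(n)$ be the $\P$-probability that $x_1^n$ has no subword in $F$.
\begin{enumerate}
\item[i.] If $\P$ satisfies SLD, then $S(N)\leq\exp\big(-\Exp{-k'_m}\P(F)\lfloor N/(m+\tau)\rfloor\big)$.
\item[ii.] Suppose that $\P\{x_1^m\in F,\ T^{m+g}x\in B\}\leq\rho\,\P(B)$ for all events $B$. Then $S(N)\geq\Exp{-(1+o(1))\rho N}$ for all $N$, where $o(1)$ tends to $0$ with $\rho(m+g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. Let $W_n$ be the set of words of length $n$ with no subword in $F$. Apply SLD to all pairs in $F\times W_n$, and keep the heaviest length of connecting word. This gives $j\leq\tau$ such that
\[
 \P\{x_1^m\in F,\ x_{m+j+1}^{m+j+n}\in W_n\}\geq\Exp{-k'_m}\P(F)S(n).
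\]
This event is disjoint from $\{x_1^{m+j+n}\in W_{m+j+n}\}$, and both lie in $\{x_{m+j+1}^{m+j+n}\in W_n\}$. Hence $S(n+m+\tau)\leq(1-\Exp{-k'_m}\P(F))S(n)$. The inequality is also true for $n=0$. Iterate.

ii. Let $e_n$ be the probability that no word of $F$ starts at any of the positions $1,\dots,n$, with $e_n=1$ for $n\leq0$. Put $\rho'\coloneqq\rho\,(1+4\rho(m+g))$. If $\rho(m+g)$ is small, then $\rho\leq\rho'(1-\rho')^{m+g}$. Suppose that $e_{j+1}\geq(1-\rho')e_j$ for all $j<n$. Then
\[
 e_n-e_{n+1}\leq\rho\,e_{n+1-m-g}\leq\rho\,(1-\rho')^{-(m+g)}e_n\leq\rho'e_n .
\]
By induction, $S(N)\geq e_N\geq(1-\rho')^N$.
\end{proof}

\end{document}
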